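\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pa}{\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\imJ}{\operatorname{im}\mathsf{J}}

\title{Lagrangian immersions with one double point and the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ekholm and Smith that a closed orientable manifold is a homotopy sphere if it has an exact Lagrangian immersion into $\C^n$ with a single double point, of grading different from $1$. When the stable Gauss map is that of the Whitney immersion, we show that the framed bordism class of the manifold is the Hopf element $\eta$ times the class of a moduli space of holomorphic disks. Ekholm and Smith state the stronger conclusion that the manifold bounds a parallelizable manifold. We obtain this only up to multiples of $\eta$, and we explain why the step of their proof that would remove these multiples fails.
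\end{abstract}

\maketitle

\section{Introduction}

Give $\C^n$, $n\ge3$, the symplectic form $\omega=-d\theta$ with $\theta=\sum y_k\,dx_k$. Let $K$ be a closed orientable $n$-manifold and $f\colon K\to\C^n$ an immersion with $f^*\theta=dz$ for a function $z$ on $K$. By Gromov's theorem \cite{Gr}, $f$ is not injective on any component of $K$. We assume throughout that its only self-intersection is one transverse double point $a$, so $K$ is connected.

If $f$ has Maslov index $2j$, then $a$ has a grading $|a|_{2j}\in\Z/2j$, written $|a|$ when $j=0$. The tangent planes define the Gauss map $df\colon K\to U_n/O_n$ and its stabilization $Gf\colon K\to U/O$. The basic example is the Whitney immersion $W(x,y)=(1+iy)x$ of the unit sphere in $\R^n\times\R$.

Theorem 1.1 of Ekholm and Smith \cite{ES14} makes two assertions when $|a|_{2j}\ne1$. The first is part (1) below. The second is that $K$ bounds a parallelizable manifold if $Gf$ is homotopic to $GW$. This paper simplifies the proof of the first assertion, and proves the second up to $2$-torsion. Let $\pi_*^s$ be the framed bordism ring, $\eta$ the generator of $\pi_1^s=\Z/2$, and $\mathsf J\colon\pi_n(O)\to\pi_n^s$ the $J$-homomorphism.

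\begin{Theorem}\label{thm:main}
Suppose that $|a|_{2j}\neq1$.
\begin{enumerate}
\item We have $j=0$ and $|a|=n$, and $K$ is a homotopy sphere.
\item Let $\MM$ be the closed $(n-1)$-manifold of holomorphic disks with one positive puncture at $a$. If $Gf$ is homotopic to $GW$, then $K$ and $\MM$ have stable framings for which
\[
[K]=\eta\cdot[\MM]\in\pi_n^s.
\]
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:main}
Under the hypotheses of part (2), $K\#K$ bounds a parallelizable manifold. The manifold $K$ itself does so if and only if $\eta\cdot[\MM]\in\imJ$. In particular it does so whenever $\eta\cdot\pi_{n-1}^s\subset\imJ$.
\end{Corollary}

By Toda's tables \cite{To}, the last condition holds for all $3\le n\le20$ except $n=9,10,15,17,18$.

\emph{This falls short of the full statement of \cite{ES14}.} We do not prove that $\eta\cdot[\MM]$ always lies in $\imJ$, nor do we claim that this is false. The missing step cannot be taken from \cite{ES14}. The proof there requires a certain framed one-dimensional moduli space to bound, and we show that its class is always $\eta$; see Section \ref{sec:cap}. For even $n>4$ the full statement is also the main theorem of \cite{ES16}, whose proof caps a moduli space attached to a Lagrange surgery. We do not use that result and have not re-examined its proof. Some hypothesis on the grading is necessary, by the flexibility results of \cite{EEMS}.

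As in \cite{ES14}, and following Abouzaid \cite{Ab}, we use solutions of a perturbed Cauchy--Riemann equation as a bordism. We work with Gromov's original inhomogeneous equation, and make three simplifications.
\begin{itemize}
\item The disks in $\MM$ define a map from the suspension of $\MM$ to $K$. Its degree controls both the homology and the fundamental group of $K$, so no contact homology is needed. That these disks sweep out the fundamental class is known from \cite[Theorem 5.5]{EESa}; compare \cite{DR}.
\item The problem is linear near the double point, so gluing follows from Laurent series and the implicit function theorem on a fixed Banach manifold. This replaces the long analytic appendix of \cite{ES14}. The idea is the Hardy decomposition of Robbin, Ruan and Salamon \cite{RRS}, written as a coupled pair of equations as is customary in gauge theory.
\item The framings come directly from a null-homotopy of $Gf$, as in Floer homotopy theory \cite{PS}. No piecewise linear isotopy or cell structure on a loop space is needed.
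\end{itemize}
The same indeterminacy by multiples of $\eta$ occurs for Lagrangian spheres in cotangent bundles, in the work of Porcelli and Smith \cite{PS} and of \'Alvarez-Gavela \cite{AG}; see also \cite{AACK}.

Section \ref{sec:moduli} introduces the moduli spaces. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Sections \ref{sec:top} and \ref{sec:framed}, and the gluing results in Appendix \ref{app}. From now on we assume $|a|_{2j}\ne1$.

\section{Disks and their degenerations}\label{sec:moduli}

\subsection{Teardrops}
Label the preimages $a^\pm$ of the double point so that $\ell=z(a^+)-z(a^-)$ is positive.\footnote{If $\ell$ were zero, no bubble could form, and the one-manifold $\WW$ of Section \ref{sec:top} would be compact with a single boundary point.} After a Hamiltonian isotopy, $a$ is the origin, and a closed ball $B$ centered there meets $f(K)$ in $B\cap(\R^n\cup i\R^n)$. We put $a^-$ on $\R^n$ and $a^+$ on $i\R^n$.

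A \emph{disk} is a continuous map $u$ from the closed unit disk $D$ to $\C^n$, together with a lift of $u|_{\pa D}$ to $K$ that is continuous except at finitely many \emph{punctures}. We also write $u$ for the lift. Moving counterclockwise, the lift jumps from $a^-$ to $a^+$ at a \emph{positive} puncture, and from $a^+$ to $a^-$ at a \emph{negative} one. With $k_\pm$ punctures of each sign, Stokes' theorem gives
\begin{equation}\label{eq:area}
\int_Du^*\omega=(k_+-k_-)\,\ell .
\end{equation}

A \emph{teardrop} is a $J$-holomorphic disk with exactly one puncture, which is positive. We quote the following from \cite[Proposition 2.3 and Lemma 4.5]{EES}. There are compatible almost complex structures $J$, arbitrarily close to $i$ and equal to $i$ near $a$ and outside a compact set, for which all teardrops are transversely cut out. Teardrops modulo reparametrization then form a manifold, whose dimension $d(v)$ at $v$ is congruent to $|a|_{2j}-1$ modulo $2j$. Our hypothesis therefore gives
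\begin{equation}\label{eq:d}
d(v)\ge1\quad\text{for every teardrop }v.
\end{equation}
We shrink $B$ so that $J=i$ on $B$.

We parametrize teardrops by the upper half-plane, with coordinate $\sigma$ and with the puncture at $\infty$. Fix a smooth function $\rho\ge0$ on $\C^n$ whose zero set is $B$. The boundary of a teardrop runs from $a^+$ to $a^-$ in $K$, so it leaves $B$. Hence exactly one affine reparametrization is \emph{normalized}, meaning that
\begin{equation}\label{eq:norm}
\int_\R\rho(v(\sigma))\,d\sigma=1,\qquad\int_\R\sigma\rho(v(\sigma))\,d\sigma=0.
\end{equation}
These equations are transverse to the orbits of the affine group. Let $\MM$ be the manifold of normalized teardrops with $d(v)=n-1$. It will turn out that there are no others.

\subsection{The inhomogeneous equation}
Let $g\colon D\to\C^n$ be smooth, supported in the disk of radius $\frac12$, with $\int_Dg\ne0$. Let $\FF_k$ be the space of pairs $(u,r)$, where $r\ge0$ and $u$ is a disk with $k$ negative punctures and no positive ones, such that
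\begin{equation}\label{eq:CR}
\pa_su+J(u)\,\pa_tu=rg .
\end{equation}
Here $s+it$ is the coordinate on $D$, and the punctures are free to move. In $\FF_0$ we keep only the disks whose boundary has Maslov index zero. We usually omit $r$ from the notation.

\begin{Lemma}\label{lem:bounds}
If $J$ is sufficiently $C^0$-close to $i$, then $r$, $k$, $\|du\|_{L^2}$ and $\sup|u|$ are bounded on $\bigcup_k\FF_k$. The solutions with $r=0$ are the constant maps.
\end{Lemma}

\begin{proof}
In the metric $\omega(\cdot,J\cdot)$, equations \eqref{eq:area} and \eqref{eq:CR} give
\[
\int_D|du|^2=r^2\int_D|g|^2-2k\ell .
\]
This proves the last claim and shows that $\|du\|_{L^2}\le Cr$. By Stokes' theorem, $|\int_D(\pa_su+i\pa_tu)|\le2\pi\max|f|$. Therefore
\[
r\,\Big|\int_Dg\Big|\le2\pi\max|f|+C'r\,\|J-i\|_{C^0}.
\]
This bounds $r$, and hence $k$ and the energy. Finally choose $\phi$ with $\pa_s\phi+i\pa_t\phi=g$. The map $u-r\phi$ is holomorphic wherever $|u|$ is large, so the maximum principle bounds $u$.
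\end{proof}

For $r>0$, variations of $g$ span the cokernel of the linearized equation, by unique continuation. For $r=0$ the linearization at a constant map is onto. So the Sard--Smale theorem lets us perturb $g$ to make every $\FF_k$ transversely cut out. Then $\FF_0$ is an $(n+1)$-manifold with boundary $K$, and the other $\FF_k$ have no boundary.

\subsection{Breaking}
We use Gromov compactness for immersed boundary conditions \cite{IS}, applied to graphs in the case of \eqref{eq:CR}. A bounded sequence of bounded energy has a subsequence converging to a disk with trees of holomorphic bubbles attached. No energy is lost, and the connecting necks shrink to points.

\begin{Lemma}\label{lem:compact}
The space of normalized teardrops is compact. For $k=0,1$, a sequence in the $e$-dimensional part of $\FF_k$ has a subsequence converging to some $u\in\FF_{k+m}$, $m\ge0$, with teardrops $v_1,\dots,v_m$ attached at $m$ of its punctures. Moreover
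\begin{equation}\label{eq:dim}
\dim_u\FF_{k+m}=e-\sum_{i=1}^m\big(d(v_i)+1\big).
\end{equation}
\end{Lemma}

\begin{proof}
There are no holomorphic spheres, and every nonconstant holomorphic disk has area at least $\ell$. So teardrops, which have area $\ell$, cannot break.

Consider a bubble tree in a limit of elements of $\FF_k$. By \eqref{eq:area}, the node that attaches it contributes at most $\ell$ to its area. The original puncture contributes $-\ell$ if it lies on the tree. Since the area is positive, the tree misses the original puncture, its node is a positive puncture, and its area is $\ell$. It is therefore a single teardrop.

The Fredholm index is additive under gluing at a transverse double point. A teardrop has index $d(v_i)+2$, and the position of its puncture on $u$ adds one parameter. This gives \eqref{eq:dim}.
\end{proof}

Let $\FF$ be the one-dimensional part of $\FF_1$. It is compact by \eqref{eq:d} and \eqref{eq:dim}. Write $e^{i\vartheta}$ for the position of the puncture of a disk in $\FF$. The following is proved in Appendix \ref{app}.

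\begin{Theorem}\label{thm:collar}
For small $q_0>0$ there is a diffeomorphism from $\FF\times\MM\times(0,q_0)$ onto an open subset of $\FF_0$, with the following properties.
\begin{enumerate}
\item A sequence in $\FF_0$ converges to the broken disk $(u,v)\in\FF\times\MM$ if and only if it eventually lies in this subset and its coordinates tend to $(u,v,0)$.
\item The angle $\vartheta$ extends smoothly to $\FF\times\MM\times[0,q_0)$. If $w$ is the disk with coordinates $(u,v,q)$ and $\sigma\in\R$, then $w(e^{i(\vartheta+q^2\sigma)})$ is a smooth function of $(u,v,q,\sigma)$ up to $q=0$, where it equals $v(\sigma)$.
\end{enumerate}
\end{Theorem}

\section{The homotopy type}\label{sec:top}

Let $\MM_1,\MM_2,\dots$ be the finitely many components of $\MM$. As $\sigma\to\pm\infty$, the point $v(\sigma)\in K$ tends uniformly to $a^\mp$. So evaluation along the boundary defines maps
\[
\ev_i\colon S\MM_i\to K
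\]
on the unreduced suspensions, that is, on the two-point compactifications of $\MM_i\times\R$.

\begin{Lemma}\label{lem:degree}
Some $\ev_i$ has nonzero degree modulo $2$. If $K$ is spin, then the $\MM_i$ are orientable and the integers $\deg(\ev_i)$ have greatest common divisor $1$.
\end{Lemma}

\begin{proof}
After rotating $D$, we may assume that $1\in\pa D$ is a regular value for the position of each puncture on each $\FF_k$. Choose $p\in K-\{a^\pm\}$ to be a regular value of boundary evaluation on teardrops. Choose it also to be a regular value of $u\mapsto u(1)$ on the part of each $\FF_k$ where $1$ is not a puncture. Then
\[
\WW=\{w\in\FF_0: w(1)=p\}
\]
is a one-manifold whose only boundary point is the constant disk at $p$.

Let $(u;v_1,\dots,v_m)$, with $m\ge1$, be a limit of disks in $\WW$. By \eqref{eq:d} and \eqref{eq:dim} we have $\dim_u\FF_m<n$. If $1$ were not a puncture of $u$, we would have $u(1)=p$, contrary to the choice of $p$. So one of the teardrops, say $v_1$, is attached at $1$. This forces $\dim_u\FF_m\ge1$. Since $p\neq a^\pm$, the point $p$ lies on the boundary of $v_1$, which forces $d(v_1)+1\ge n$. Now \eqref{eq:dim} shows that $m=1$ and $(u,v_1)\in\FF\times\MM$.

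Fix one of the finitely many $u\in\FF$ with $\vartheta(u)=0$. Near $\{u\}\times\MM\times\{0\}$ we may use $(\vartheta,v,q)$ as coordinates on the collar of Theorem \ref{thm:collar}. Substitute $\vartheta=-q^2\sigma$. Along $\WW$ the variable $\sigma$ stays bounded as we approach a broken disk, again because $p\ne a^\pm$. By Theorem \ref{thm:collar}(2), $w(1)$ is a smooth function of $(v,\sigma,q)$ that equals $v(\sigma)$ at $q=0$. By the implicit function theorem, the ends of $\WW$ at $u$ correspond bijectively to the solutions of $v(\sigma)=p$. The total number of ends is odd, which proves the first claim and shows that $\FF\neq\varnothing$.

If $K$ is spin, the determinant lines of Cauchy--Riemann operators on unpunctured disks with boundary on $K$ are canonically oriented \cite[Chapter 8]{FOOO}. Hence $\FF_0$ and $\WW$ are oriented. So is the collar, and therefore each $\MM_i$ is orientable. The ends belonging to a given $u$ and a given $\MM_i$ have signed count $\pm\deg(\ev_i)$. The signed count of all ends is $\pm1$.
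\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Cup products of classes of positive degree vanish on a suspension. So if some $\ev_i$ has nonzero degree over a field, then no such product is nonzero in the top cohomology of $K$. By Poincar\'e duality, $K$ is then a homology sphere over that field.

Applying this to $\Z/2$ shows that $K$ is spin, since $n\ge3$. By Lemma \ref{lem:degree} the argument now applies to every prime field, so $K$ is an integral homology sphere.

Each $S\MM_i$ is simply connected, so $\ev_i$ lifts to the universal cover of $K$. Since some degree is nonzero, $\pi_1K$ is finite. Its order divides every $\deg(\ev_i)$, so $\pi_1K=1$. Thus $K$ is a homotopy sphere and $j=0$. Finally $\MM\ne\varnothing$ gives $|a|-1=n-1$.
\end{proof}

\section{The framed bordism class}\label{sec:framed}

All teardrops now have $d(v)=n-1$, so \eqref{eq:dim} allows at most one bubble in a limit of disks in $\FF_0$. By Theorem \ref{thm:collar}, adding $\FF\times\MM$ at $q=0$ gives a compact smooth manifold $\overline\FF_0$ with
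\[
\pa\overline\FF_0=K\sqcup(\FF\times\MM).
\]

\subsection{Framings}
The map $GW$ is null-homotopic. Indeed, let $F(x,y)=\frac12y(|x|^2-1)+\frac16y^3$. Along the unit sphere, the graph of the Hessian of $F$ is a Lagrangian subspace of $\C^{n+1}$ transverse to $\C^n\times\R$, and its reduction is the tangent plane of $W$. The scaling $(x_{n+1},y_{n+1})\mapsto(tx_{n+1},y_{n+1}/t)$, $t\to0$, deforms this graph to $dW\oplus i\R$. Graphs of symmetric matrices form a contractible set, which proves the claim. So the hypothesis of Theorem \ref{thm:main}(2), which we now assume, says that $Gf$ is null-homotopic.

Call a smooth map $\Lambda\colon K\to U_l/O_l$ \emph{standard} if it equals $\R^l$ and $i\R^l$ on the components of $f^{-1}(B)$ containing $a^-$ and $a^+$ respectively. For example, $df$ is standard. A disk $u$ determines the operator $\bar\pa$ on $\C^l$-valued functions with boundary values in $\Lambda(u)$. Let $I_\Lambda$, $I^-_\Lambda$ and $I^+_\Lambda$ be the index bundles of these operators over $\FF_0$, $\FF$ and $\MM$. For $I^-_\Lambda$ we rotate each disk to put its puncture at $1$.

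Deform $J$ to $i$ in the linearized equations, and scale their lower order terms to zero. This gives stable isomorphisms
\begin{equation}\label{eq:tangent}
T\FF_0\cong I_{df}\oplus\R,\qquad T\FF\cong I^-_{df}\oplus\R^2,\qquad T\MM\oplus\R^2\cong I^+_{df}.
\end{equation}
The trivial summands record $r$, the pair $(r,\vartheta)$, and the equations \eqref{eq:norm}, respectively. The next lemma is also proved in Appendix \ref{app}.

\begin{Lemma}\label{lem:linear}
Concatenation of Lagrangian boundary conditions that are standard near the punctures induces a stable isomorphism from the sum of the two index bundles to the index bundle on the glued disk. It is compatible with homotopies and direct sums. In particular $I_\Lambda\cong I_\Lambda^-\oplus I^+_\Lambda$ on the collar. There the first isomorphism in \eqref{eq:tangent} is homotopic to the sum of the other two and the line $\R\pa_q$, up to a constant automorphism of the trivial summands.
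\end{Lemma}

\begin{Proposition}\label{prop:product}
There are stable framings of $\overline\FF_0$, $\FF$ and $\MM$ such that the induced framing of $\FF\times\MM$ is the product framing. Hence $[K]=\pm[\FF]\cdot[\MM]$.
\end{Proposition}

\begin{proof}
Join the two components of $f^{-1}(B)$ by an arc, obtaining a contractible set $A\subset K$. Let $h\colon K\to[0,1]$ equal $0$ on the component containing $a^-$ and $1$ on the other, and let it parametrize the arc. Put $\gamma_0(t)=e^{i\pi t/2}\R^N$. For large $N$, the standard map $df\oplus(\gamma_0\circ h)$ is null-homotopic. On $A$ it agrees with $\gamma_1\circ h$ for some path $\gamma_1$, and $\gamma_1\circ h$ is null-homotopic too. Since $A$ is contractible, there is a homotopy, fixed on $A$,
\begin{equation}\label{eq:homotopy}
df\oplus(\gamma_0\circ h)\ \simeq\ \gamma_1\circ h .
\end{equation}
It gives $I_{df}\oplus I_{\gamma_0\circ h}\cong I_{\gamma_1\circ h}$, and likewise for $I^\pm$. These isomorphisms are compatible with Lemma \ref{lem:linear}.

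Let $\gamma$ be $\gamma_0$ or $\gamma_1$. The operator defining $I_{\gamma\circ h}$ depends on a disk $w$ only through the function $h\circ w\colon\pa D\to[0,1]$. Such functions form a convex set, and contracting that set trivializes $I_{\gamma\circ h}$. The same argument trivializes $I^\pm_{\gamma\circ h}$, using functions with the prescribed values near the puncture. By \eqref{eq:tangent} we obtain stable framings of all three manifolds.

It remains to compare these trivializations on a slice $q=\mathrm{const}$ of the collar. There $h\circ w$ is the concatenation of a function on each of the two disks, rotated through $\vartheta$. We may contract this family in two stages. First contract the two functions separately; this is the contraction that defines the product trivialization. What remains is the family of rotations of one fixed function, parametrized by $\vartheta\in S^1$, and we contract that next. So the trivialization of $I_{\gamma\circ h}$ differs from the product trivialization by a map to $O$ that depends only on $\vartheta$. We absorb these maps, for $\gamma_0$ and $\gamma_1$, into the framing of $\FF$.
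\end{proof}

\subsection{The class of the circles}

\begin{Proposition}\label{prop:eta}
With this framing, $[\FF]=\eta$.
\end{Proposition}

\begin{proof}
Choose $k\ge1$ with $n+k\equiv0$ modulo $8$, and give $S^k$ the framing that extends over the ball. We apply the preceding construction to a family of homotopies \eqref{eq:homotopy} parametrized by $S^k$, taking $N$ large.

The boundaries of the disks in $\FF$ sweep out a compact set of dimension at most $2<n$ in $K$. Choose a ball $E\subset K$ that misses this set and $A$. Start with the constant family of homotopies. Modify it by an element $b\in\pi_{n+k+1}(U/O)$, supported in a small ball in $S^k\times E\times(0,1)$. This frames $S^k\times\overline\FF_0$ and $S^k\times\MM$, and it changes nothing over $\FF$. Hence
\begin{equation}\label{eq:family}
[S^k\times K]=\pm[\FF]\cdot[S^k\times\MM].
\end{equation}

On constant disks $I_\Lambda$ is the real vector bundle $\Lambda$ itself. So the framing of $S^k\times K$ is the product framing, which bounds, changed in a ball by the image of $b$ under
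\[
\pa\colon\pi_{n+k+1}(U/O)\to\pi_{n+k}(O)=\Z/2 .
\]
The left side of \eqref{eq:family} is therefore $\mathsf J(\pa b)$. The map $\pa$ is onto because $\pi_{n+k}(U)=0$. Adams proved that $\mathsf J$ is injective in positive degrees divisible by $8$ \cite[Theorem 1.1]{Ad}. So the left side is nonzero for some $b$, and $[\FF]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and Corollary \ref{cor:main}]
The formula follows from Propositions \ref{prop:product} and \ref{prop:eta}. By \cite[Section 4]{KM}, the classes of all stable framings of a homotopy sphere form a coset of $\imJ$. This coset is additive under connected sum, and it is trivial exactly when the sphere bounds a parallelizable manifold. Since $2\eta=0$, the corollary follows.
\end{proof}

\subsection{The capping argument}\label{sec:cap}
In \cite[Section 4]{ES14} the boundary $\FF\times\MM$ is capped with $\mathcal D\times\MM$, where $\mathcal D$ is a union of $2$-disks. The index bundle is trivialized over a space of disks that is homotopy equivalent to the free loop space $LK$. According to Lemma 4.9 and Section 4.4 there, the framing given by any such trivialization extends over the cap.

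This cannot hold as stated. The constant loops are a retract of $LK$, so every stable framing of $K$ comes from such a trivialization. For the Whitney immersion of $S^8$ we would conclude that every framing of $S^8$ bounds, whereas $\mathsf J\neq0$ on $\pi_8(O)$.

A special choice of trivialization does not help. The Hamiltonian perturbation used in \cite{ES14} also vanishes near $\pa D$, so Appendix \ref{app} and Propositions \ref{prop:product} and \ref{prop:eta} apply to it unchanged. Our trivialization is defined over the whole space of disks, and any other differs from it by a map $LK\to O$. As $LK$ is simply connected, this map is null-homotopic on $\FF\times\{v\}$. So for every trivialization the circles $\FF\times\{v\}$ have total class $\eta$, and the framing does not extend over $\mathcal D\times\{v\}$. By Corollary \ref{cor:main}, what remains to be shown is exactly that $\eta\cdot[\MM]\in\imJ$.

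\appendix
\section{Gluing by Laurent series}\label{app}

\subsection{The glued equation}
Near $1\in D$ write points as $e^{i\tau}$, with $\tau$ in the upper half-plane. We will identify this region with the domain of a teardrop by $\tau=q^2\sigma$.

Suppose that $w$ is holomorphic on a half-annulus centered at $\tau=0$, with values in $\R^n$ on the positive real axis and in $i\R^n$ on the negative one. Schwarz reflection of $\tau^{-1/2}w$ gives an expansion
\begin{equation}\label{eq:laurent}
w=\sum_{\lambda\in\Z+\frac12}c_\lambda\tau^\lambda,\qquad c_\lambda\in\R^n .
\end{equation}

Rotate each disk in $\FF$ to put its puncture at $1$; this replaces $g$ by a rotated term $g_\vartheta$. By compactness there is $\delta>0$ such that these disks map $\{|\tau|\le\delta\}$, and the teardrops in $\MM$ map $\{|\sigma|\ge1/\delta\}$, into the interior of $\frac12B$. We also require $g_\vartheta=0$ on $\{|\tau|\le\delta\}$.

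We use maps of class $W^{1,4}$, measured in strip coordinates near the punctures. Let $X^-$ and $X^+$ be the Banach manifolds of disks with one negative, respectively positive, puncture that satisfy the inclusions just stated and are holomorphic on $\{|\tau|<\delta/4\}$, respectively $\{|\sigma|>4/\delta\}$. Holomorphicity is a closed linear condition there. We take the Cauchy--Riemann operators to have values in the $L^4$ functions that vanish on these ends. This restriction preserves surjectivity and kernels.

On their ends, $u\in X^-$ and $v\in X^+$ have expansions $u=\sum_{\lambda>0}u_\lambda\tau^\lambda$ and $v=\sum_{\lambda>0}v_\lambda\sigma^{-\lambda}$. Put
\begin{equation}\label{eq:tails}
v^q(\tau)=\sum_{\lambda>0}q^{2\lambda}v_\lambda\tau^{-\lambda},\qquad
u^q(\sigma)=\sum_{\lambda>0}q^{2\lambda}u_\lambda\sigma^{\lambda},
\end{equation}
on the fixed half-annuli $\delta/4\le|\tau|\le\delta$ and $1/\delta\le|\sigma|\le4/\delta$ respectively. Each $2\lambda$ is a positive integer. By Cauchy's estimates, for small $|q|$ these are convergent power series in $q$ without constant term. Their coefficients are bounded linear functions of the ends of $v$ and $u$, with values in $C^1$.

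Let $\beta$ be a smooth cutoff function equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. For small $q>0$ define a disk without punctures by
\[
(u\#_qv)(\tau)=\beta(q^2/|\tau|)\,u(\tau)+\beta(|\tau|)\,v(\tau/q^2),
\]
extended by $u$ over the rest of $D$. It equals $u$ or $v$ outside the \emph{neck} $q^2/\delta\le|\tau|\le\delta$. It maps the neck into $B$, where the boundary conditions are linear. On the \emph{middle neck} $4q^2/\delta<|\tau|<\delta/4$ it is the sum of two holomorphic maps. Therefore the rotation of $u\#_qv$ through $\vartheta$ solves \eqref{eq:CR} if and only if
\begin{equation}\label{eq:pair}
\begin{aligned}
\bar\pa_Ju+\bar\pa\big(\beta(|\tau|)\,v^q\big)&=rg_\vartheta&&\text{outside }\{|\tau|<\delta/4\},\\
\bar\pa_Jv+\bar\pa\big(\beta(1/|\sigma|)\,u^q\big)&=0&&\text{on }\{|\sigma|\le4/\delta\}.
\end{aligned}
\end{equation}
Here $\bar\pa_J=\pa_s+J\pa_t$, and $\bar\pa$ is the same operator with $J=i$.

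\subsection{Proof of Theorem \ref{thm:collar}}
The system consisting of \eqref{eq:pair} and \eqref{eq:norm} is smooth in $(u,v,r,\vartheta,q)$, including at $q=0$, and the manifolds $X^\pm$ do not depend on $q$. At $q=0$ the system decouples and cuts out the compact manifold $\FF\times\MM$ transversely. By the implicit function theorem, the nearby solutions form a manifold $\FF\times\MM\times(-q_0,q_0)$.

For $q>0$ each solution gives a disk $w$ solving \eqref{eq:CR}. Its index is $n$ by additivity, so $w\in\FF_0$. As $q\to0$ it converges to the corresponding broken disk. Property (2) follows from \eqref{eq:tails} and elliptic regularity.

We now construct the inverse. Let a sequence $w\in\FF_0$ converge to $(u^0,v^0)\in\FF\times\MM$. Let $I$ be the interval of radius $\delta/2$ about $\vartheta(u^0)$. Since $\rho$ vanishes on $B$, the equations \eqref{eq:norm} are equivalent to
\[
q^2=\int_I\rho(w(e^{i\phi}))\,d\phi,\qquad q^2\vartheta=\int_I\phi\,\rho(w(e^{i\phi}))\,d\phi .
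\]
These determine $q$ and $\vartheta$ as smooth functions of $w$. Rotate $w$ back through $\vartheta$. By Gromov convergence, $q\to0$, the disk $w$ tends to $u^0$ away from $\tau=0$, and $w(q^2\sigma)$ tends to $v^0$ on compact sets. Moreover $w$ eventually maps the neck into $B$.

On the neck, split \eqref{eq:laurent} as $w=w_++w_-$ according to the sign of $\lambda$. Set
\[
u=w-\beta(|\tau|)\,w_-,\qquad v=w-\beta(1/|\sigma|)\,w_+ .
\]
The first map is extended to $\tau=0$ by $w_+$, and the second to $\sigma=\infty$ by $w_-$. Then $w=u\#_qv$. Uniqueness of the expansion \eqref{eq:laurent} shows that no other pair has this property.

Cauchy's estimate at the inner end of the neck gives $|c_{-\lambda}|\le C(q^2/\delta)^\lambda$ for $\lambda>0$. Hence $w_-=O(q)$ in $C^1$ on $\delta/4\le|\tau|\le\delta$. In the same way $w_+=O(q)$ on $1/\delta\le|\sigma|\le4/\delta$. So $(u,v)\to(u^0,v^0)$ in $X^-\times X^+$. Thus $w$ eventually comes from exactly one of the solutions found above.

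For $q>0$ both constructions take smooth families of solutions to smooth families. They are therefore inverse diffeomorphisms, after decreasing $q_0$ if necessary. \qed

\subsection{Proof of Lemma \ref{lem:linear}}
Consider a linear Cauchy--Riemann problem on the glued disk that is standard on the neck. Restrict its domain to functions holomorphic on the middle neck, and its target to functions vanishing there. This changes neither kernel nor cokernel, because $\bar\pa$ can be solved on the middle neck: solve on the infinite strip and cut off.

By the Laurent decomposition above, $(\xi^-,\xi^+)\mapsto\xi^-\#_q\xi^+$ is an isomorphism onto the restricted domain. It turns the operator into the linear version of \eqref{eq:pair}. This is the direct sum of the two operators on the punctured disks, plus compact coupling terms. Scaling those terms to zero gives the isomorphism of index bundles. The construction applies to arbitrary families, so it respects homotopies and direct sums. It also respects the deformation used in \eqref{eq:tangent}, which is constant on the neck.

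For the last claim, let $\mathcal Z$ be the manifold of solutions of \eqref{eq:pair} near the collar, without the conditions \eqref{eq:norm}. Linearizing \eqref{eq:pair} gives
\begin{equation}\label{eq:Z}
T\mathcal Z\cong I^-_{df}\oplus I^+_{df}\oplus\R_r\oplus\R_\vartheta\oplus\R_q .
\end{equation}
Along $q=0$, this and the differentials of the two integrals in \eqref{eq:norm} give the sum of the last two isomorphisms in \eqref{eq:tangent} and the line $\R\pa_q$.

Where $q>0$, the space $\mathcal Z$ is an open subset of $\FF_0\times\{(\vartheta,q)\}$. This describes $T\mathcal Z$ a second time, by the first isomorphism in \eqref{eq:tangent}. The two linearizations differ by the change of variables from $(u,v,r,\vartheta,q)$ to $(w,r,\vartheta,q)$. Its derivative is the gluing isomorphism composed with a shear, and the shear can be scaled to the identity. So the second description is homotopic to \eqref{eq:Z}.

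Finally, the collar is cut out of $\mathcal Z$ by \eqref{eq:norm}. At fixed $w$, the derivative of the two integrals with respect to $(q,\vartheta)$ is $\operatorname{diag}(-2/q,-1/q^2)$, which is homotopic to a constant. So the two descriptions also give the same framing of the normal bundle of the collar in $\mathcal Z$, up to a constant. \qed

\end{document}
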